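\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{On Menger's embedding problem in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menger's problem asks whether every $n$-dimensional subset of $\R^m$ can be re-embedded in $\R^m$ with $n$-dimensional closure. For every $m\geq 4$ we construct an $(m-2)$-dimensional $G_\delta$-set $X\subset\R^m$ for which this cannot be done by any embedding that is tame on polyhedra. The same set is not homeomorphic to the N\"obeling space $N^m_{m-2}$. The obstruction comes from flat $\SU$-bundles and from an extension of the Gerstenhaber--Rothaus theorem to homologically $2$-connected homomorphisms. The problem for arbitrary wild embeddings remains open.
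\end{abstract}

\maketitle

\section{Introduction}

We work with separable metrizable spaces and continuous maps. Polyhedra are compact, and a polyhedron in $\R^m$ is \emph{rational} if it is a union of simplexes whose vertices have rational coordinates.

By the Hurewicz theorem \cite{hu}, a generic map $g$ from an $n$-dimensional compactum into $\R^m$ is regularly branched: the points with at least $k$ preimages form a set which is empty or has dimension at most $kn-(k-1)m$. Tuncali and Valov \cite{tv} proved a parametric version for non-compact spaces. The inequality for $k=1$ says that $g$ does not raise dimension, and the one for $k=2$ makes $g$ an embedding when $m\geq 2n+1$. For smaller $m$ general position gives no embeddings. One may still ask whether a space which does embed in $\R^m$ has an embedding whose image is as small as that of a generic map. This question goes back to Menger \cite{me}. Let $M^m_n\subset\R^m$ be the $n$-dimensional Menger compactum, and let $N^m_n$ be the N\"obeling space of all points of $\R^m$ with at most $n$ rational coordinates. For compacta the answer was found by \v{S}tan'ko \cite{st}.

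\medskip\noindent
{\bf \v{S}tan'ko's Theorem.} {\em Every $n$-dimensional compact subset of $\R^m$ embeds in $M^m_n$ and in $N^m_n$.}

\medskip
Menger's problem is whether compactness can be omitted: does every $n$-dimensional subset of $\R^m$ embed in an $n$-dimensional compactum in $\R^m$, or at least in $N^m_n$? See \cite[Section 1.11]{en} and \cite[Conjectures 1.2 and 1.3]{na}. The answer is positive when $n\geq m-1$ or $m\geq 2n+1$. We study the case $n=m-2$, $m\geq 4$. Here Nag\'orko \cite{na} proved that $N^m_{m-2}$ embeds in $M^m_{m-2}$, and recorded that the general case is open. For compacta this codimension is the easy one, since a homeomorphism of $\R^m$ already carries any $(m-2)$-dimensional compactum into $N^m_{m-2}$, see \cite{ed}.

We show that non-compact sets behave differently. Call an embedding of a polyhedron $P$ into $\R^m$ \emph{tame} if it has the form $\phi\circ g$, where $g\colon P\to\R^m$ is a piecewise linear embedding and $\phi$ is a topological embedding of a neighborhood of $g(P)$ into $\R^m$. A tame embedding may be knotted and need not be locally flat. Our main result is the following.

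\begin{thm}\label{main}
For every $m\geq 4$ there is an $(m-2)$-dimensional $G_\delta$-set $X\subset\R^m$, containing all rational polyhedra of dimension $\leq m-2$, with the following property. If an embedding $h\colon X\to\R^m$ is tame on each of these polyhedra, then $\dim\overline{h(X)}\geq m-1$, the set $h(X)$ is not contained in $N^m_{m-2}$, and its $(m-1)$-dimensional Hausdorff measure is positive.
\end{thm}

The proof uses only two consequences of tameness. They concern an arbitrary rational polyhedron $P$ of dimension $\leq m-2$.

\begin{itemize}
\item[(T1)] For every $x\in P$, every neighborhood $U$ of $h(x)$ contains a neighborhood $V$ of $h(x)$ such that each loop in $V\setminus h(P)$ is the outer boundary of a singular disk with holes in $U\setminus h(P)$ whose other boundary curves lie in $h(X)$.
\item[(T2)] $h|P$ is a uniform limit of embeddings $g\colon P\to\R^m$ for which $\pi_1(\R^m\setminus g(P))$ is finitely generated.
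\end{itemize}

\begin{thm}\label{general}
Let $X$ be the set from Theorem~$\ref{main}$, and let an embedding $h\colon X\to\R^m$ satisfy {\rm (T1)} and {\rm (T2)} for all $P$. Then every simple closed polygon in $\R^m\setminus h(X)$ is null-homologous mod $2$ in $\R^m\setminus h(P)$ for all $P$. Consequently, $h$ satisfies the conclusions of Theorem~$\ref{main}$.
\end{thm}

Like $N^m_{m-2}$, the set $X$ is the complement of countably many curves, and it is $(m-3)$-connected and locally $(m-3)$-connected (Lemma~\ref{props}). Nevertheless, the two spaces are different. No tameness is assumed in the next statement.

\begin{cor}\label{exotic}
The space $X$ is not homeomorphic to $N^m_{m-2}$.
\end{cor}

Indeed, let $h$ map $X$ homeomorphically onto $N^m_{m-2}$. Every loop in $\R^m$ can be approximated by loops in $N^m_{m-2}$. This gives (T1), and shows that $\pi_1(\R^m\setminus h(P))$ is a quotient of $\pi_1(X\setminus P)$. By Lemma~\ref{props} the latter group is $\pi_1(\R^m\setminus P)$, so (T2) holds as well. This contradicts Theorem~\ref{general}.

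Theorem~\ref{main} does not settle Menger's problem. It answers the tame form of the problem in the negative, and Theorem~\ref{general} shows what kind of wildness a positive solution must create. We do not know whether $X$ has an embedding with $(m-2)$-dimensional closure which violates (T1) or (T2).

\smallskip
The curves in the complement of $X$ are acyclic, and we distinguish them from arcs by flat $\SU$-bundles. An arbitrarily small perturbation makes any flat bundle trivial over any compact part of $\R^m\setminus X$. To transfer bundles from the complement of $P$ to the complement of $h(P)$ we need the following result.

\begin{thm}\label{ext}
Let $F$ be a finitely generated free group, let $G$ be a finitely generated group with $H_2(G;\Z)=0$, and let $\varphi\colon F\to G$ induce an isomorphism of abelianizations. Then every homomorphism $F\to\SU$ factors through $\varphi$.
\end{thm}

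When $G$ is obtained from $F$ by adding equally many generators and relations, this is a case of the Gerstenhaber--Rothaus theorem \cite{gr}, which Gordon \cite{go} applied to complements of ribbon concordances. Complements of polyhedra come with no such presentation, so we replace the degree of a map between manifolds by the Borel--Haefliger class \cite{bh}. As in Sitnikov's example \cite{si}, the set $X$ is obtained by deleting a dense family of curves. These are made from continua of Case--Chamberlin type \cite{cc} by iterated pullbacks, in the manner of Williams \cite{wi}.

\section{Some preliminary results}

From now on $m\geq 4$ and $S^m=\R^m\cup\{\infty\}$. A \emph{skeleton} is the $(m-2)$-skeleton $P$ of a rational triangulation of a cube. The \emph{cells} of $P$ are the closed $m$-simplexes of this triangulation and the closure of the complement of the cube in $S^m$. Every rational polyhedron of dimension $\leq m-2$ lies in a skeleton with arbitrarily small cells. We have $H^{m-3}(P)=0$, and $S^m\setminus P$ deforms onto the dual graph, which we take to be rational. Moreover,
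\begin{equation}\label{pair}
\begin{minipage}{0.85\textwidth}
if $M$ is a union of cells, then $(S^m\setminus P,M\setminus P)$ has the homotopy type of a graph and a subgraph.
\end{minipage}
\end{equation}

A \emph{flat bundle} is a principal bundle whose structure group is $\SU$ with the discrete topology. A flat bundle over a compact subset of $S^m$ extends over a neighborhood, and so does a section over a compact set. Flat bundles over $S^m\setminus P$ are given by their holonomy homomorphisms, and convergence of bundles means convergence of these homomorphisms. The holonomy of an unbased loop is a conjugacy class in $\SU$. It does not depend on the direction of the loop, because every element of $\SU$ is conjugate to its inverse.

\begin{proof}[Proof of Theorem~$\ref{ext}$]
Let $x_1,\dots,x_r\in G$ be the images of a basis of $F$. Complete them to a generating set by elements $z_1,\dots,z_s\in[G,G]$. Then $z_i=w_i(x,z)$ in $G$, where the words $w_i$ are products of commutators. The set $Y=\operatorname{Hom}(G,\SU)\subset\SU^{r+s}$ is a compact real algebraic set. We have to show that the projection $f\colon Y\to\SU^r$ is onto.

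First we describe $Y$ near the trivial homomorphism $\mathbf 1$. The maps $w_i$ have zero differential at the identity. Hence, near the identity, the equations $z_i=w_i(x,z)$ define the graph of an analytic function $z=\zeta(x)$. Let $G'=\langle x,z\mid z_i=w_i\rangle$, and let $\gamma_k$ denote the terms of the lower central series. The map $F/\gamma_k\to G'/\gamma_k$ is onto. By Stallings' theorem \cite{sta}, a homomorphism which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms modulo each $\gamma_k$, so $F/\gamma_k\to G/\gamma_k$ is injective. Therefore every element $u$ of the kernel of $G'\to G$ lies in all $\gamma_k(G')$. The analytic function $u(x,\zeta(x))-1$ then vanishes to infinite order at the identity, so it is zero. Thus $Y$ coincides near $\mathbf 1$ with the graph of $\zeta$.

Let $Z\subset Y$ be the Zariski closure of a small semialgebraic neighborhood of $\mathbf 1$ in $Y$ which is invariant under conjugation. Then $Z$ is an invariant compact algebraic set of dimension $3r$. By \cite{bh} (see \cite[Section 11.3]{bcr}), the sum of the $3r$-simplexes of a semialgebraic triangulation of $Z$ is a mod $2$ cycle, whose class does not depend on the triangulation. It suffices to show that $f|Z$ has degree $1$ mod $2$.

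We compute the degree over the identity. The point $\mathbf 1$ contributes $1$. The rest of the fiber is a compact set $C$ of non-trivial homomorphisms of the perfect group $G/\langle\!\langle x_1,\dots,x_r\rangle\!\rangle$, and these have non-abelian images. Let $\iota$ be conjugation by $\operatorname{diag}(i,-i)$. It is an involution which fixes only homomorphisms with diagonal image. So $\iota$ acts freely on a compact invariant semialgebraic neighborhood $N$ of $C$ in $Z$. If $N$ is small, then in exponential coordinates $f|N$ is an equivariant map into a representation $\R^{3r}$, with zero set $C$. It defines a section of a vector bundle over $N/\iota$. Consequently, the pullback by $f$ of the generator of $H^{3r}(\R^{3r},\R^{3r}\setminus 0;\Z/2)$ comes from the quotient of the pair $(N,N\setminus C)$ by $\iota$. The fundamental class of this pair maps to zero in the quotient, since each simplex is covered twice. So $C$ contributes $0$, and the degree is $1$.
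\end{proof}

In the rest of this section, $X\subset\R^m$ is any set containing all rational polyhedra of dimension $\leq m-2$, and $h\colon X\to\R^m$ is an embedding.

\begin{lem}\label{degree}
There is an odd integer $d$ such that
$\lk(h\partial\sigma,h\gamma)=d\cdot\lk(\partial\sigma,\gamma)$
for every rational $(m-1)$-simplex $\sigma$ and every rational $1$-cycle $\gamma$ disjoint from $\partial\sigma$.
\end{lem}

\begin{proof}
If $\lk(\partial\sigma,\gamma)=0$, then $\gamma$ bounds a rational $2$-chain in $X\setminus\partial\sigma$. So the formula holds for each $\sigma$ with some integer $d(\sigma)$. Suppose $\sigma$ and $\sigma'$ intersect exactly in a common $(m-2)$-face, and orient them so that this face cancels in $\partial\sigma-\partial\sigma'$. A small rational meridian of the face bounds a rational disk missing the cycle $\partial\sigma-\partial\sigma'$. Hence $d(\sigma)=d(\sigma')$. Any two simplexes are joined by a chain of such pairs, so $d$ is constant.

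To see that $d$ is odd, we use the parity form of the topological Radon theorem \cite{bb}: for a generic piecewise linear map $f\colon\Delta^{m+1}\to\R^m$, the total number of intersection points of the images of complementary faces is odd. (By van Kampen's argument this parity does not depend on $f$, and the number is $1$ for an affine map.) Choose rational points $v_0,\dots,v_{m+1}$, the last one interior to the $m$-simplex spanned by the others. They define an embedding of the $(m-2)$-skeleton of $\Delta^{m+1}$ into $X$. Let $v$ be a generic rational point. For an edge $e=[v_i,v_j]$, let $\sigma_e$ be the complementary face and $\gamma_e=e\cup[v,v_i]\cup[v,v_j]$. Let $\tau_i$ be the face complementary to $v_i$.

Take a generic $f$ which is close to $h$ on the $(m-2)$-skeleton and on the segments $[v,v_i]$. Complementary faces of dimensions $\leq m-2$ have disjoint images. Since $\sum_{e\ni v_i}\sigma_e=\partial\tau_i$ mod $2$, we get the following congruence, in which dots denote intersection numbers of $f$-images:
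\[
\sum_e\lk(h\partial\sigma_e,h\gamma_e)\equiv\sum_e\sigma_e\cdot e+\sum_i\tau_i\cdot v_i+\sum_i\tau_i\cdot v \pmod 2 .
\]
The last sum is even, because $\sum\tau_i$ is an $m$-cycle in $\R^m$. The first two sums on the right add up to an odd number. The left-hand side is divisible by $d$, so $d$ is odd.
\end{proof}

\begin{pro}\label{tame}
If $h$ is tame on every rational polyhedron of dimension $\leq m-2$, then it satisfies {\rm (T1)} and {\rm (T2)}.
\end{pro}

\begin{proof}
The complement of a tame polyhedron in $S^m$ deforms onto a compact manifold, which gives (T2).

Consider a point of an $(m-2)$-simplex of $P$ near which $P$ is a manifold and $h(P)$ is locally flat. By Lemma~\ref{degree}, $h$ carries a small rational meridian of $P$ near this point to the $\pm d$-th power of a meridian of $h(P)$. We claim that $d=\pm1$. Let $P$ consist of three rational $(m-2)$-simplexes meeting along a common $(m-3)$-face. Near the image of a generic point of this face, the pair $(\R^m,h(P))$ is homeomorphic to $(\R^3,\text{triod})\times\R^{m-3}$. The group of the local complement is the free group $\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$. A small rational $2$-sphere linking the face meets $P$ in three points. Its image gives a relation $y_1^dy_2^dy_3^d=1$, where $y_i$ is conjugate to $x_i^{\pm1}$. By the Lyndon--Sch\"utzenberger theorem \cite{ls}, for $|d|\geq 2$ such a relation in a free group forces the $y_i$ to lie in a cyclic subgroup. This is impossible, since $y_1$ and $y_2$ are independent in homology. As $d$ is odd, $d=\pm1$.

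Now let $h|P=\phi\circ g$ as in the definition of tameness, and let $V\subset U$ be the image under $\phi$ of a small ball about $g(x)$. A loop in $V\setminus h(P)$ bounds a singular disk in $V$ which crosses $h(P)$ at finitely many locally flat points. Remove small disks around them. Since $d=\pm 1$, each new boundary curve is homotopic in $V\setminus h(P)$ to the image of a rational meridian. This proves (T1).
\end{proof}

Condition (T1) is used through the following lemma.

\begin{lem}\label{puncture}
Let $h$ satisfy {\rm (T1)}, and let $P$ be a skeleton. Let $D\colon\Sigma\to\R^m$ be a map of a compact planar surface with $D(\partial\Sigma)\cap h(P)=\varnothing$, and let $O\subset S^m$ be an open set containing $P\cap h^{-1}(D(\Sigma))$. Then there are a surface $\Sigma'$, obtained from $\Sigma$ by cutting finitely many holes, and a map $D'\colon\Sigma'\to\R^m\setminus h(P)$, equal to $D$ on $\partial\Sigma$, such that:
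\begin{itemize}
\item[(a)] $h^{-1}(D'(\Sigma'))\subset h^{-1}(D(\Sigma))\cup O$;
\item[(b)] each new boundary curve has the form $h\gamma$, where $\gamma$ is a loop in $X\setminus P$ lying in a ball contained in $O$.
\end{itemize}
\end{lem}

\begin{proof}
For each $x$ in the compact set $P\cap h^{-1}(D(\Sigma))$, choose a neighborhood $U_x$ of $h(x)$ such that $h^{-1}(U_x)$ lies in a ball contained in $O$. Choose an open $V_x\subset U_x$ by (T1), and triangulate $\Sigma$ finely. The compactum $h(P)$ has dimension $m-2$, so it does not locally separate $\R^m$. Hence a small change of $D$, taking place in $\bigcup V_x$ and away from $\partial\Sigma$, moves the image of the $1$-skeleton off $h(P)$. Each triangle whose image still meets $h(P)$ is mapped into some $V_x$. Replace it by the disk with holes given by (T1).
\end{proof}

\section{The set $X$}

The construction starts from words which take prescribed values on homomorphisms close to the trivial one.

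\begin{lem}\label{words}
Let $F_0$ be the free group on $a,b$. There are subgroups $F_0\supset F_1\supset\cdots$, free of rank two, elements $u_j\in F_j$ and homomorphisms $\rho_j\colon F_0\to\SU$ such that:
\begin{itemize}
\item[(a)] $F_{j+1}\subset[F_j,F_j]\cap\ker\rho_j$;
\item[(b)] $\rho_j(a)\to 1$ and $\rho_j(b)\to 1$;
\item[(c)] every element of $\SU$ is a cluster point of the sequence $\rho_j(u_0u_1\cdots u_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a sequence $(g_j)$ which clusters at every point of $\SU$. Suppose $F_j$ is given, with basis $c,c'$. Since $F_0$ embeds in $\SU$, the homomorphisms $\rho$ for which $\rho(c)$ and $\rho(c')$ commute form a proper analytic subset of $\SU^2$. For the same reason, the analytic function $\operatorname{tr}\rho(c)$ is not constant on any open set. So there is $\rho_j$, arbitrarily close to the trivial homomorphism, such that $\rho_j(c)$ has finite order and does not commute with $\rho_j(c')$.

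By the list of closed subgroups of $\SU$, two non-commuting elements close enough to $1$ generate a dense subgroup. Hence we can choose $u_j\in F_j$ with $\rho_j(u_0\cdots u_j)$ within $2^{-j}$ of $g_j$. The group $F_j\cap\ker\rho_j$ is a non-trivial normal subgroup of $F_j$, so it is a non-abelian free group. Let $F_{j+1}$ be generated by two non-commuting elements of its commutator subgroup.
\end{proof}

Let $R_j$ be a wedge of two circles with $\pi_1(R_j)=F_j$, and let pointed maps $R_{j+1}\to R_j$ induce the inclusions. Put $R_\infty=\varprojlim R_j$, with base point $*$. By (a), the continuum $R_\infty$ is acyclic in \v{C}ech cohomology. Choose $1/4=t_0<t_1<\cdots$ converging to $1/2$, and a loop in $R_i$ representing $u_i$ for each $i$. Let $\omega_j\colon[0,1/2)\to R_j$ be constant on $[0,t_j]$ and run on $[t_i,t_{i+1}]$, $i\geq j$, through the image in $R_j$ of the $i$-th loop. Define a compact set $J\subset[0,1]\times\prod_jR_j$ by
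\[
J=\{(t,\omega_0(t),\omega_1(t),\dots):t<\tfrac12\}\ \cup\ \big(\{\tfrac12\}\times R_\infty\big)\ \cup\ \big([\tfrac12,1]\times\{*\}\big).
\]
Let $\pi\colon J\to[0,1]$ and $\omega\colon J\to R_0$ be the projections. The fiber of $\pi$ over $1/2$ is $R_\infty$, and the other fibers are points. The points over $0$ and $1$ are the \emph{ends} of $J$. Observe that
\begin{equation}\label{J}
\begin{minipage}{0.85\textwidth}
on the arc $\pi^{-1}[0,t_{j+1}]$ the map $\omega$ is a loop representing $u_0\cdots u_j$, and on $\pi^{-1}[t_{j+1},1]$ it factors through a map into $R_{j+1}$ which sends the points over $t_{j+1}$ and $1$ to the base point.
\end{minipage}
\end{equation}

\begin{lem}\label{curve}
There is an acyclic one-dimensional continuum $B$ such that for any two disjoint closed sets in $B$ some map $B\to J$ sends the first set to one end of $J$ and the second set to the other end.
\end{lem}

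\begin{proof}
Let $B_0=[0,1]$. Given a one-dimensional compactum $B_n$ and two disjoint closed sets in it, choose $f_n\colon B_n\to[0,1]$ which equals $0$ on the first set and $1$ on the second, with $\dim f_n^{-1}(1/2)\leq 0$. Put
\[
B_{n+1}=\{(x,y)\in B_n\times J:f_n(x)=\pi(y)\}.
\]
This space is the union of a copy of an open subset of $B_n$ and the closed set $f_n^{-1}(1/2)\times R_\infty$, so it is one-dimensional. The projection $B_{n+1}\to B_n$ is onto and has acyclic fibers. By the Vietoris--Begle theorem, all $B_n$ and their inverse limit $B$ are acyclic.

In each $B_k$ fix countably many pairs of disjoint closed sets such that any pair of disjoint closed sets is contained in one of them. Arrange the induction so that the preimage of each fixed pair is used at some step. Two disjoint closed sets in $B$ have disjoint projections in some $B_k$. Hence, for a suitable $n$, the composition $B\to B_{n+1}\to J$ is as required.
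\end{proof}

Fix two distinct points of $B$. Fix also a countable dense set $Q\subset\R^m$ which misses all $(m-2)$-planes spanned by rational points. For a rational $(m-1)$-simplex $\sigma$ and points $p,q\in Q$ strictly on opposite sides of its hyperplane, let $C(\sigma,p,q)$ be the ball formed by the cones over $\sigma$ with vertices $p$ and $q$. Consider the maps $B\to C(\sigma,p,q)$ sending the two chosen points to $p$ and $q$. Since $\dim B=1$, the usual general position argument shows that a generic such map is an embedding, meets the boundary of the ball only at $p$ and $q$, and misses all the planes above. Let $B(\sigma,p,q)$ be the image of one such embedding. We define
\[
A=\bigcup_{\sigma,p,q}B(\sigma,p,q),\qquad X=\R^m\setminus A .
\]
The union is countable. So $X$ is a $G_\delta$-set, and it contains all rational polyhedra of dimension $\leq m-2$.

\begin{lem}\label{props}
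{\rm (a)} If $k\leq m-2$, then every map of a $k$-cube into $\R^m$ which sends the boundary into $X$ can be approximated, relative to the boundary, by maps into $X$. In particular, for each open $O\subset S^m$ the inclusion $X\cap O\to O$ induces a bijection on components and isomorphisms of fundamental groups.

{\rm (b)} $\dim X=m-2$.
\end{lem}

\begin{proof}
(a) Among the maps with the given boundary values, those missing one curve $B(\sigma,p,q)$ form an open set. This set is dense, because away from the boundary we can approximate by piecewise linear maps with rational vertices. Apply the Baire theorem.

(b) We only need to prove $\dim X\leq m-2$. Take a cover of $X$ by open subsets of $\R^m$, with union $U$. Choose a locally finite rational triangulation of $U$ whose closed stars refine the cover, and a point of $Q$ inside each $m$-simplex. For each $(m-1)$-simplex $\sigma$, let $p,q$ be the points chosen in the two adjacent $m$-simplexes, and write $C_\sigma=C(\sigma,p,q)$, $B_\sigma=B(\sigma,p,q)$. The balls $C_\sigma$ cover $U$ and have disjoint interiors.

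The set $W=C_\sigma\setminus B_\sigma$ is a manifold with boundary $\partial C_\sigma\setminus\{p,q\}$. Radial projection from $p$ and $q$ maps $\partial W$ onto the sphere $\partial\sigma$. By Poincar\'e duality and the acyclicity of $B$,
\[
H_k(W,\partial W)\cong H^{m-k}_c(W)\cong\check H^{m-k}(C_\sigma,B_\sigma)=0\quad\text{for all }k .
\]
So all obstructions vanish, and the projection extends to a map $W\to\partial\sigma$. These extensions agree on overlaps. They give a map of $X$ into the $(m-2)$-skeleton of $U$ which sends $X\cap C_\sigma$ into $\partial\sigma$. The preimages of the open stars of vertices form a refinement of the given cover in which each point lies in at most $m-1$ sets.
\end{proof}

The next proposition is the property of $X$ on which the proof rests. It would be false if the curves $B(\sigma,p,q)$ were arcs.

\begin{pro}\label{perturb}
Let $K'\subset K$ be compact subsets of $A\cup\{\infty\}$ such that $K\setminus K'$ is contained in one of the curves $B(\sigma,p,q)$ or in $\{\infty\}$. Let $P$ be a skeleton, and let $\E$ be a flat bundle over $S^m\setminus P$ which is trivial over $K'$. Then there is a skeleton $P'\supset P$ such that the restriction of $\E$ to $S^m\setminus P'$ is a limit of flat bundles which are trivial over $K$.
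\end{pro}

\begin{proof}
If $K\setminus K'\subset\{\infty\}$, then $\E$ itself is trivial over $K$. So let $K\setminus K'$ lie in a copy of $B$.

Enlarging $P$, we may assume that $\E$ has a section over the part of $S^m\setminus P$ covered by the cells meeting $K'$. Use this section on those cells, and choose sections on the other cells arbitrarily. Then $\E$ is described by transition elements $g_\tau\in\SU$, one for each $(m-1)$-simplex $\tau$ of the triangulation, and $g_\tau=1$ when $\tau$ meets $K'$. Let $W$ be a wedge of circles $s_\tau$, indexed by the simplexes $\tau$ which miss $K'$. For each of them choose a thin lens
\[
L_\tau\cong(\tau\setminus\partial\tau)\times[0,1]
\]
around $\tau$, closed in $S^m\setminus P$. We take the lenses pairwise disjoint and disjoint from $K'$. Let $\psi\colon S^m\setminus P\to W$ wind the second coordinate of $L_\tau$ around $s_\tau$ and be constant elsewhere. Then $\E$ is the pullback by $\psi$ of the bundle with holonomy $\rho(s_\tau)=g_\tau$.

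Let $W^+$ be obtained from $W$ by wedging on three circles $t_\tau,a_\tau,b_\tau$ for each $\tau$, and let $r\colon W^+\to W$ collapse them. Define $\chi_\tau\colon J\to W^+$ as follows. On $\pi^{-1}[0,1/4]$ it is the loop $s_\tau t_\tau$. On the rest of $J$ it is $\omega$, with $R_0$ identified with $a_\tau\vee b_\tau$. The compact set $K\cap L_\tau$ lies in our copy of $B$. By Lemma~\ref{curve}, there is a map $\beta_\tau\colon K\cap L_\tau\to J$ which sends the points on the two faces of the lens to the corresponding ends of $J$. Define $\psi^+\colon K\to W^+$ to be $\chi_\tau\beta_\tau$ on $K\cap L_\tau$ and constant elsewhere.

On $K\cap L_\tau$, both $r\psi^+$ and $\psi$ wind a function with values in $[0,1]$ around $s_\tau$, and these two functions agree on the faces of the lens. So $r\psi^+$ is homotopic to $\psi|K$. Extend $\psi^+$ and this homotopy over a neighborhood of $K$. Choose $P'\supset P$ so that this neighborhood contains the union $M$ of the cells of $P'$ meeting $K$. The map $r$ is onto on fundamental groups. So, by \eqref{pair}, $\psi^+$ extends from $M\setminus P'$ to a map $S^m\setminus P'\to W^+$ such that $r\psi^+$ is homotopic to $\psi$.

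Given an index $j=j(\tau)$ for each $\tau$, define $\rho^+\colon\pi_1(W^+)\to\SU$ by
\begin{gather*}
\rho^+(s_\tau)=g_\tau,\qquad \rho^+(a_\tau)=\rho_j(a),\qquad \rho^+(b_\tau)=\rho_j(b),\\
\rho^+(t_\tau)=g_\tau^{-1}\rho_j(u_0\cdots u_j)^{-1}.
\end{gather*}
By Lemma~\ref{words}(b),(c), the indices can be chosen so that $\rho^+$ is as close as we wish to $\rho\circ r_*$. Hence the pullbacks by $\psi^+$ of the corresponding bundles accumulate at the restriction of $\E$.

It remains to show that these pullbacks are trivial over $K$. Identify the fiber over the base point of $W^+$ with $\SU$. We have $\rho^+(s_\tau t_\tau)\rho_j(u_0\cdots u_j)=1$ and $\rho_j(F_{j+1})=1$. So, by \eqref{J}, the bundle induced over $J$ by $\chi_\tau$ has a section with value $1$ at both ends. Pull these sections back by the maps $\beta_\tau$, and use the constant section $1$ outside the lenses. This gives a section over $K$.
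\end{proof}

\section{Proof of Theorem 1.1}

By Proposition~\ref{tame} and Lemma~\ref{props}(b), Theorem~\ref{main} follows from Theorem~\ref{general}, which we now prove. Let $h$ satisfy (T1) and (T2). Suppose that a simple closed polygon $\lambda\subset\R^m\setminus h(X)$ is not null-homologous mod $2$ in the complement of the image of some rational polyhedron of dimension $\leq m-2$. Enlarging the polyhedron, we may assume that it is a skeleton $P_0$.

Since $m\geq 4$, the polygon is unknotted, so it bounds two disks $\Delta_0,\Delta_1$ with $\Delta_0\cap\Delta_1=\lambda$. The sets $E_i=h^{-1}(\Delta_i)$ are disjoint and closed in $X$. Below, closures are taken in $S^m$. Then
\[
K=\overline{E_0}\cap\overline{E_1}
\]
is a compact subset of $A\cup\{\infty\}$.

Call $(P,\E,D)$ an \emph{odd triple} if $P$ is a skeleton, $\E$ is a flat bundle over $S^m\setminus P$, and $D$ is a map of a disk with holes into $\R^m\setminus h(P)$, satisfying the following conditions:
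\begin{itemize}
\item[(i)] the outer boundary curve of $D$ is $\lambda$, and the other boundary curves are $h\gamma_1,\dots,h\gamma_s$, where the $\gamma_i$ are loops in $X\setminus P$;
\item[(ii)] the preimage $E$ under $h$ of the image of $D$ satisfies $\overline E\cap\overline{E_1}\subset K$;
\item[(iii)] the product of the holonomy classes of $\gamma_1,\dots,\gamma_s$ in $\E$ does not contain $1$.
\end{itemize}
Condition (ii) implies that $E$ misses $\overline{E_1}$. Since $\SU$ is compact, condition (iii) is preserved by small perturbations of $\E$.

\begin{lem}\label{triples}
Odd triples exist. Moreover, if $(P,\E,D)$ is an odd triple and $P'\supset P$ is a skeleton, then the restriction of $\E$ to $S^m\setminus P'$ belongs to an odd triple with skeleton $P'$.
\end{lem}

\begin{proof}
The compact set $P_0\cap E_0$ misses $\overline{E_1}$. Apply Lemma~\ref{puncture} to $\Delta_0$ and $P_0$, with an open set $O$ whose closure misses $\overline{E_1}$. We get a map $D$ satisfying (i) and (ii). The cycle $\sum h\gamma_i$ is homologous mod $2$ to $\lambda$. So $\sum\gamma_i$ is non-zero in $H_1(X\setminus P_0;\Z/2)$, which equals $H_1(S^m\setminus P_0;\Z/2)$ by Lemma~\ref{props}(a). Choose a homomorphism $\pi_1(S^m\setminus P_0)\to\{\pm1\}\subset\SU$ whose value on this class is $-1$. The corresponding bundle satisfies (iii).

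For the second statement, use Lemma~\ref{props}(a) to move the loops $\gamma_i$ off $P'$ by small homotopies in $X\setminus(P\cup\overline{E_1})$. Attach the images of these homotopies to $D$. Then apply Lemma~\ref{puncture} to $P'$, with an open set $O$ whose closure misses $P\cup\overline{E_1}$. Conditions (i) and (ii) persist. The new loops lie in balls missing $P$, so their holonomy in $\E$ is trivial and (iii) persists too.
\end{proof}

\begin{lem}\label{trivial}
There is an odd triple whose bundle is trivial over $K$.
\end{lem}

\begin{proof}
Call a compact set $T\subset K$ \emph{bad} if no odd triple has a bundle which is trivial over $T$. Suppose $K$ is bad. A bundle which is trivial over a compact set is trivial over a neighborhood of it, so the intersection of a chain of bad sets is bad. Hence there is a minimal bad set $T$. It is non-empty, because odd triples exist.

By the Baire theorem, some non-empty relatively open subset of $T$ lies in one of the curves $B(\sigma,p,q)$ or in $\{\infty\}$. Let $T'$ be its complement in $T$. By minimality, there is an odd triple $(P,\E,D)$ with $\E$ trivial over $T'$. Apply Proposition~\ref{perturb} to $T'\subset T$ to get a skeleton $P'$. By Lemma~\ref{triples}, the restriction of $\E$ to $S^m\setminus P'$ belongs to an odd triple. Replace this restriction by a sufficiently close bundle which is trivial over $T$. The triple remains odd, a contradiction.
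\end{proof}

\bigskip\noindent
{\em Proof of Theorem $\ref{general}$.}
Let $(P,\E,D)$ be as in Lemma~\ref{trivial}. The set $E$ is closed in $X$ and misses $P$, so $\overline E$ misses $P$. By (ii), we can glue the restriction of $\E$ to $\overline E$ and the trivial bundle over $\overline{E_1}$. This gives a flat bundle over $\overline E\cup\overline{E_1}$, which we extend over a neighborhood. Choose a skeleton $P'$ such that this neighborhood contains the union $M$ of all cells of $P'$ meeting $\overline E\cup\overline{E_1}$. By \eqref{pair}, the bundle extends from $M\setminus P'$ to a flat bundle $\E'$ over $S^m\setminus P'$.

Glue $D$ and $\Delta_1$ along $\lambda$. We get a singular sphere with holes, and the preimage of its image under $h$ is $E\cup E_1\subset\operatorname{int}M$. Move the loops $\gamma_i$ off $P'$ by small homotopies in $X\cap\operatorname{int}M$, and attach the images of these homotopies. Then apply Lemma~\ref{puncture} to $P'$, with $O=\operatorname{int}M$. The result is a singular sphere with holes
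\[
S\colon\Sigma\to\R^m\setminus h(P')
\]
whose boundary curves are the images of loops $\delta_1,\dots,\delta_l$ in $X\setminus P'$. Some of these loops come from the $\gamma_i$, and their holonomy classes in $\E'$ are those of the $\gamma_i$ in $\E$. The others lie in balls over which the glued bundle is defined, so their holonomy is trivial. By (iii),
\begin{equation}\label{odd}
\text{the product of the holonomy classes of $\delta_1,\dots,\delta_l$ in $\E'$ omits $1$.}
\end{equation}

Let $\Gamma\subset X\setminus P'$ be the dual graph of $P'$, and put $F=\pi_1(\Gamma)=\pi_1(S^m\setminus P')$. By Lemma~\ref{props}(a), each $\delta_i$ is homotopic in $X\setminus P'$ to a loop in $\Gamma$. Fix such homotopies.

Next, $h$ induces an isomorphism $H_1(\Gamma)\to H_1(S^m\setminus h(P'))$. Indeed, Lemma~\ref{puncture}, applied to a singular disk, shows that every loop in $\R^m\setminus h(P')$ is homologous to a sum of images of loops in $X\setminus P'$. So the homomorphism is onto. By Alexander duality, both groups are free abelian of the same finite rank.

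By (T2), choose an embedding $g$ close to $h|P'$ such that $G=\pi_1(S^m\setminus g(P'))$ is finitely generated. We take $g$ so close that the linear homotopy from $h|P'$ to $g$ misses $S(\Sigma)$, $h(\Gamma)$ and the images of the homotopies fixed above. Then cycles in $h(\Gamma)$ have the same linking numbers with cycles in $g(P')$ as with the corresponding cycles in $h(P')$. Hence the homomorphism $\varphi\colon F\to G$ induced by $h|\Gamma$ is an isomorphism on $H_1$. Moreover, $H_2(G;\Z)=0$, because this group is a quotient of
\[
H_2(S^m\setminus g(P'))\cong H^{m-3}(P')=0 .
\]
By Theorem~\ref{ext}, the holonomy homomorphism of $\E'$ factors through $\varphi$. The resulting homomorphism $G\to\SU$ sends each loop $h\delta_i$ into the holonomy class of $\delta_i$. On the other hand, the map $S$ shows that a product of conjugates of the loops $h\delta_i$ is trivial in $G$. This contradicts \eqref{odd} and proves the first statement of the theorem.

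To obtain the second statement, take a rational $(m-1)$-simplex $\sigma$. By Alexander duality, some closed polygon has odd linking number with $h(\partial\sigma)$, and so do all closed curves near it. Suppose that one of the conclusions of Theorem~\ref{main} fails. Then a nearby closed polygon misses $h(X)$, for one of the following reasons.
\begin{itemize}
\item If $\dim\overline{h(X)}\leq m-2$, then the closure of $h(X)$ in $\R^m$ does not locally separate $\R^m$.
\item If $h(X)\subset N^m_{m-2}$, we take a polygon with rational vertices and with edges parallel to the coordinate axes.
\item If $h(X)$ has zero $(m-1)$-dimensional Hausdorff measure, then almost every translate of the polygon misses $h(X)$.
\end{itemize}
As a mod $2$ cycle, this polygon is a sum of simple closed polygons contained in it. One of them has odd linking number with $h(\partial\sigma)$, contrary to the first statement. \qed

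\end{document}
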